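\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\dA}{\,\mathrm dA}

\title{The critical exponent for Bergman spaces\\ of balanced domains in $\C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D\subseteq\C^2$ be a pseudoconvex balanced domain, and let $A^p(D)$ be the space of $p$-integrable holomorphic functions on $D$. We show that $A^4(D)$ is either trivial or infinite-dimensional. This settles the critical case of the $L^p$ version of Wiegerinck's problem for these domains: the dichotomy holds exactly when $0<p\leq4$. We give a single domain on which it fails for every $p>4$. We also show that $\dim A^p(D)\to\infty$ as $p\searrow4$, uniformly over all such domains of finite volume.
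\end{abstract}

\section{Introduction}

Wiegerinck \cite{Wi84} proved that the Bergman space of a planar domain is either trivial or infinite-dimensional, and he gave non-pseudoconvex domains in $\C^2$ for which this fails. The question of whether the dichotomy holds for pseudoconvex domains became known as Wiegerinck's problem. Jucha \cite{Ju12} gave a positive answer for classes of Hartogs domains in $\C^2$, and Pflug--Zwonek \cite{PZ17} did so for all balanced domains in $\C^2$.

Some additional hypothesis is needed in such results. Yuan \cite{Yu26} recently constructed a pseudoconvex domain in $\C^2$ with one-dimensional Bergman space, and Bhat--Ganguly--Nandi \cite{BGN26} gave counterexamples for the $p$-Bergman spaces with $p>2$. For balanced domains, on the other hand, the dichotomy persists well beyond $p=2$. In this paper we determine exactly where it ends in dimension two.

\paragraph{The critical exponent.}
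A domain $D\subseteq\C^2$ is \emph{balanced} if $\lambda D\subseteq D$ for all $\lambda\in\C$ with $|\lambda|\leq1$. For $0<p<\infty$ we write
\[
A^p(D):=\Big\{f\in\mathcal O(D):\int_D|f|^p\,\mathrm dV<\infty\Big\}.
\]
Bhat and Nandi \cite{BN26} proved that, for pseudoconvex balanced $D\subseteq\C^2$ and $1\leq p<4$, this space is trivial or infinite-dimensional. They also showed that the dichotomy fails for large exponents. In particular, when $p\geq8$, every positive integer occurs as a dimension. Our main result covers the endpoint $p=4$:

\begin{theorem}\label{thm:main}
Let $D\subseteq\C^2$ be a pseudoconvex balanced domain, and let $0<p\leq4$. Then $A^p(D)$ is either trivial or infinite-dimensional.
\end{theorem}

The new case is $p=4$. We include a short proof for $p<4$, which also covers $p<1$. The range of exponents cannot be enlarged, and one domain shows this for all larger exponents at once:

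\begin{theorem}\label{thm:example}
There exists a pseudoconvex balanced domain $D\subseteq\C^2$ of finite volume such that $0<\dim A^p(D)<\infty$ for every $p>4$.
\end{theorem}

The point of Theorem~\ref{thm:example} is that $D$ does not depend on $p$. We do not claim priority for counterexamples at individual exponents, for which see \cite{BN26}. The two theorems together give the following:

\begin{corollary}
Let $0<p<\infty$. The space $A^p(D)$ is trivial or infinite-dimensional for every pseudoconvex balanced domain $D\subseteq\C^2$ if and only if $p\leq4$.
\end{corollary}

We now outline the proof of Theorem~\ref{thm:main}. The domain $D$ determines a probability measure on $\PP^1$, and $\dim A^p(D)$ depends only on the masses $a_i$ of its atoms. For $p=2$ this reduction goes back to \cite{Ju12,PZ17}, and we claim no novelty for its $L^p$ form. When $p=4$, the homogeneous polynomials of degree $N-1$ in $A^4(D)$ form a space of dimension $\max\{\Delta(N),0\}$, where
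\begin{equation}\label{eq:Delta}
\Delta(N):=N-\sum_i\fl{Na_i+\tfrac12}.
\end{equation}
So we must show that if $\Delta$ is positive once, then it is positive infinitely often.

The rounding rules that arise for different $p$ are the divisor methods of apportionment theory. The rule in \eqref{eq:Delta} is Webster's, classically known to be the unbiased one \cite{BY82}. For $p<4$ the rounding is biased downwards, and averaging over the degree proves the theorem. This breaks down at $p=4$: for $a_i=2^{-i}$, the function $\Delta$ vanishes identically. Dirichlet's theorem does not suffice either, as it controls only finitely many atoms, while the remaining ones contribute a term that need not be small.

Instead we use the doubling map. When $\sum_ia_i=1$, Hermite's identity gives $\Delta(N)=G(2N)-G(N)$ for a function $G$ with values in the non-negative integers. If $\Delta$ is eventually non-positive, then $G$ stabilizes along every orbit of the doubling map. This makes the binary expansions of the $a_i$ so sparse that Dirichlet's theorem can be applied with a bound independent of the number of atoms. It also shows that the small atoms rarely cause a rounding error. Combining the two facts, we find arbitrarily large $Q$ with $\Delta(N+Q)\geq\Delta(N)$.

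\paragraph{Domains of finite volume.}
On a domain of finite volume the constants belong to $A^p(D)$, so this space is infinite-dimensional for $p\leq4$ by Theorem~\ref{thm:main}. Our method also gives a uniform statement on the other side of the critical exponent:

\begin{theorem}\label{thm:uniform}
For every $M\geq1$ there exists $p_M>4$ such that $\dim A^p(D)\geq M$ for all $p<p_M$ and all pseudoconvex balanced domains $D\subseteq\C^2$ of finite volume.
\end{theorem}

In particular, when $p$ is close enough to $4$, there is no such domain for which $A^p(D)$ consists of the constants alone. We do not know if the analogue of Theorem~\ref{thm:uniform} holds for all domains with $A^p(D)\neq\{0\}$. Balanced domains in $\C^n$ with $n\geq3$ are not treated here.

\paragraph{Organization.}
Section~\ref{sec:pre} contains the formula for $\dim A^p(D)$. In Section~\ref{sec:rec} we prove the recurrence property of $\Delta$, and in Section~\ref{sec:main} we deduce Theorem~\ref{thm:main}. Theorems~\ref{thm:example} and~\ref{thm:uniform} are proved in Section~\ref{sec:above}.

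\section{Preliminaries}\label{sec:pre}

We write $\{x\}=x-\fl x$ for the fractional part of $x\in\mathbb R$, and $\|x\|$ for the distance from $x$ to $\mathbb Z$. We will use two classical facts. The first is Hermite's identity
\begin{equation}\label{eq:Hermite}
\fl{x+\tfrac12}=\fl{2x}-\fl x.
\end{equation}
The second is Dirichlet's theorem: given $x_1,\dots,x_n\in\mathbb R$ and an integer $q\geq1$, there is an integer $1\leq j\leq q^n$ with $\|jx_i\|<1/q$ for all $i$.

\subsection{Balanced domains and their atoms}

A balanced domain has the form $D=\{h<1\}$, where $h:\C^2\to[0,\infty)$ is upper semicontinuous and $h(\lambda z)=|\lambda|h(z)$. It is pseudoconvex if and only if $\log h$ is plurisubharmonic; see \cite{JP13}. If $h\equiv0$, then $D=\C^2$ and $A^p(D)=\{0\}$. From now on, $D$ is pseudoconvex and $h\not\equiv0$.

The functions $\log h(1,\zeta)$ and $\log h(\eta,1)$ are subharmonic on the two standard charts of $\PP^1$. On the overlap, where $\eta=1/\zeta$, they differ by $\log|\zeta|$. Hence their Riesz measures, normalized so that $\log|\zeta|$ has mass one, glue to a probability measure $\mu$ on $\PP^1$. Let $a_1,a_2,\dots$ be the masses of the atoms of $\mu$, completed by zeros if there are only finitely many. We call these numbers the \emph{atoms of $D$}. They satisfy $a_i\geq0$ and $\sum_ia_i\leq1$.

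\begin{lemma}\label{lem:realize}
Every sequence $a_i>0$ with $\sum_ia_i=1$ is the sequence of atoms of a pseudoconvex balanced domain in $\C^2$.
\end{lemma}

\begin{proof}
Set $\log h(z):=\sum_ia_i\log|z_2-z_1/i|$. On any bounded set, after subtracting a constant, this is a series of negative plurisubharmonic functions, and its value at $(0,1)$ is finite. Hence $\log h$ is plurisubharmonic and $h\not\equiv0$. Since $\sum_ia_i=1$, the function $h$ is homogeneous of degree one, and $\mu=\sum_ia_i\delta_{1/i}$.
\end{proof}

Let $V_d\subseteq A^p(D)$ be the subspace of homogeneous polynomials of degree $d$.

\begin{lemma}\label{lem:hom}
For $0<p<\infty$ we have $\dim A^p(D)=\sum_{d\geq0}\dim V_d$.
\end{lemma}

\begin{proof}
Let $g=\sum_db_d\lambda^d$ be holomorphic on $\{|\lambda|<r\}$, where $0<r\leq\infty$. Then
\begin{equation}\label{eq:onevar}
\int_{|\lambda|<r}|b_d\lambda^d|^p|\lambda|^2\dA\leq C_{p,d}\int_{|\lambda|<r}|g|^p|\lambda|^2\dA.
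\end{equation}
Indeed, by scaling and monotone convergence we can assume that $r=1$. As $|g|^p$ is subharmonic, its supremum over $\{|\lambda|=1/2\}$ is bounded by a constant times the integral on the right. Cauchy's estimates then give \eqref{eq:onevar}.

The substitution $z=(\lambda,\lambda\zeta)$ yields
\begin{equation}\label{eq:polar}
\int_D|f|^p\,\mathrm dV=\int_\C\int_{|\lambda|<1/h(1,\zeta)}|f(\lambda,\lambda\zeta)|^p|\lambda|^2\dA(\lambda)\dA(\zeta).
\end{equation}
By \eqref{eq:onevar} and \eqref{eq:polar}, each homogeneous term in the Taylor expansion of $f\in A^p(D)$ belongs to $A^p(D)$. So if only finitely many $V_d$ are non-zero, then $A^p(D)=\bigoplus_dV_d$. Otherwise both sides of the claimed identity are infinite.
\end{proof}

\subsection{The dimension formula}

For $c>0$ and $x\geq0$, let $m_c(x)$ be the least integer $m\geq0$ such that $x<m+c$. Equivalently,
\[
m_c(x)=\#\{j\in\mathbb Z_{\geq0}:j+c\leq x\}.
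\]
The function $m_c$ is non-decreasing and right-continuous, and $m_c(x+1)\leq m_c(x)+1$. Moreover, $m_{1/2}(x)=\fl{x+1/2}$. Given a sequence $a_i\geq0$ with $\sum_ia_i\leq1$, we set
\[
R_c(t):=\sum_im_c(ta_i),\qquad \chi_c(d):=d+1-R_c(d+2c).
\]
For each $t\geq0$, only finitely many terms of the sum are non-zero. In the notation of \eqref{eq:Delta}, we have $\chi_{1/2}(d)=\Delta(d+1)$.

\begin{proposition}\label{prop:formula}
Let $a_i$ be the atoms of $D$, and let $c=2/p$. Then
\[
\dim A^p(D)=\sum_{d\geq0}\max\{\chi_c(d),0\}.
\]
Moreover, $D$ has finite volume if and only if $a_i<1/2$ for all $i$.
\end{proposition}

\begin{proof}
Let $P\neq0$ be a homogeneous polynomial of degree $d$. We apply \eqref{eq:polar} on $\{|z_2|\leq|z_1|\}$, and the symmetric formula on the complement of this set. This shows that $P\in V_d$ if and only if
\[
|P(1,\zeta)|^p\,h(1,\zeta)^{-(pd+4)}\qquad\text{and}\qquad|P(\eta,1)|^p\,h(\eta,1)^{-(pd+4)}
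\]
are locally integrable on $\C$.

Fix a point of $\PP^1$, with local coordinate $w$ centered there. Let $a\geq0$ be its $\mu$-mass, and let $m$ be the vanishing order of $P$ at this point. In the corresponding chart, $\log h=a\log|w|+v$, where $v$ is subharmonic and its Riesz measure has no atom at $0$. Near $0$, our integrand is comparable to
\[
|w|^{pm-(pd+4)a}\,e^{-(pd+4)v}.
\]
The function $v$ is bounded above near $0$. By Skoda's theorem \cite{Sk72}, for every $s>0$ the function $e^{-sv}$ is integrable on some neighborhood of $0$. Using H\"older's inequality, we see that the integrand is integrable near $0$ if and only if $pm-(pd+4)a>-2$. This condition reads $(d+2c)a<m+c$, that is,
\[
m\geq m_c\big((d+2c)a\big).
\]
Thus $V_d$ consists of the binary forms of degree $d$ that are divisible by a fixed form of degree $R_c(d+2c)$. It follows that $\dim V_d=\max\{\chi_c(d),0\}$, and Lemma~\ref{lem:hom} gives the formula.

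Finally, $D$ has finite volume if and only if $V_0\neq\{0\}$. This means that $m_c(2ca_i)=0$ for all $i$, or equivalently, that $a_i<1/2$ for all $i$.
\end{proof}

\begin{lemma}\label{lem:diffuse}
If $\sum_ia_i<1$, then $\chi_c(d)\to\infty$ as $d\to\infty$, for every $c>0$.
\end{lemma}

\begin{proof}
We have $m_c(x)\leq(1+1/c)x$, and $m_c(x)/x\to1$ as $x\to\infty$. By dominated convergence, $R_c(t)/t\to\sum_ia_i$. Hence $\chi_c(d)/d\to1-\sum_ia_i>0$.
\end{proof}

\section{Recurrence of the rounding error}\label{sec:rec}

Throughout this section, $a_i\geq0$ is a sequence with $\sum_ia_i=1$, and $\Delta$ is defined by \eqref{eq:Delta}. We assume that
\begin{equation}\label{eq:hyp}
\Delta(N)\leq0\quad\text{for all sufficiently large integers }N.
\end{equation}
We will prove the following:

\begin{proposition}\label{prop:rec}
Assume \eqref{eq:hyp}. For every integer $N\geq1$ there exist arbitrarily large even integers $Q$ such that $\Delta(N+Q)\geq\Delta(N)$.
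\end{proposition}

The integers $Q$ will have the form $2^sj$, with $j$ bounded and $s$ large. For integers $N\geq1$ we introduce
\[
G(N):=\sum_i\{Na_i\}=N-\sum_i\fl{Na_i}.
\]
The two expressions show that $G(N)$ is a non-negative integer. By \eqref{eq:Hermite},
\begin{equation}\label{eq:telescope}
\Delta(N)=G(2N)-G(N).
\end{equation}

\begin{lemma}\label{lem:stable}
For every integer $j\geq1$ there is an integer $g_j\geq0$ such that
\[
G(2^sj)=g_j\quad\text{and}\quad\Delta(2^sj)=0\qquad\text{for all large }s.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:hyp} and \eqref{eq:telescope}, the sequence $s\mapsto G(2^sj)$ is eventually non-increasing. Its terms are non-negative integers, so it is eventually constant. The second claim follows from \eqref{eq:telescope}.
\end{proof}

Put $x_i(s):=\{2^sa_i\}$. By a diagonal argument, we can fix integers $T_k\to\infty$ such that the limits
\[
\delta_i:=\lim_{k\to\infty}\frac1{T_k}\sum_{s=1}^{T_k}x_i(s)
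\]
exist for all $i$. Since $\sum_ix_i(s)=g_1$ for large $s$, Fatou's lemma gives
\begin{equation}\label{eq:summable}
\sum_i\delta_i\leq g_1<\infty.
\end{equation}
The \emph{upper density} of a set $E$ of positive integers will mean $\varlimsup_k\#(E\cap[1,T_k])/T_k$.

The next lemma is a form of Dirichlet's theorem in which the bound $J$ does not depend on the number of atoms being approximated.

\begin{lemma}\label{lem:dirichlet}
For every integer $b\geq1$ there is an integer $J\geq1$ with the following property. Let $F$ be any finite set of indices. Then for all $s$ outside a set of upper density less than $1/2$, there exists $1\leq j\leq J$ such that
\[
\|2^sja_i\|<2^{-b}\quad\text{for all }i\in F.
\]
\end{lemma}

\begin{proof}
For an integer $L\geq1$, set $A_L:=\sum_i\min\{1,2L\delta_i\}$. By \eqref{eq:summable} and dominated convergence, $A_L/L\to0$. We fix $L$ such that
\begin{equation}\label{eq:L}
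b(2A_L+2)\leq L,
\end{equation}
and we take $J:=2^L$.

Call an index $i$ \emph{active at time $s$} if $x_i(s)\geq2^{-L}$. In this case, let $l\geq0$ be the least integer with $2^lx_i(s)\geq1/2$. Then $l\leq L-1$ and $x_i(s+l)=2^lx_i(s)\geq1/2$. Therefore the indicator function of the set of times at which $i$ is active is at most $2\sum_{l=0}^{L-1}x_i(s+l)$. Consequently, this set has upper density at most $\min\{1,2L\delta_i\}$.

Let $n(s)$ be the number of indices $i\in F$ that are active at time $s$. Summing over the finite set $F$, we obtain
\[
\varlimsup_{k\to\infty}\frac1{T_k}\sum_{s=1}^{T_k}n(s)\leq A_L.
\]
So the set $\{s:n(s)>2A_L+1\}$ has upper density at most $A_L/(2A_L+1)<1/2$.

Fix $s$ outside this set. By \eqref{eq:L} we have $b\,n(s)\leq L-b$. Dirichlet's theorem provides an integer $1\leq j\leq2^{b\,n(s)}\leq2^{L-b}$ such that $\|jx_i(s)\|<2^{-b}$ for all active $i\in F$. If $i\in F$ is not active, then
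\[
0\leq jx_i(s)<2^{L-b}\,2^{-L}=2^{-b}.
\]
As $jx_i(s)\equiv2^sja_i$ modulo $1$, the proof is complete.
\end{proof}

Next we show that it is rare for any of the numbers $2^sja_i$ to lie just below a half-integer.

\begin{lemma}\label{lem:ties}
Let $j\geq1$ and $H\geq2$ be integers. The set
\[
E_{j,H}:=\Big\{s\geq1:\ \{2^sja_i\}\in\big[\tfrac12-2^{-H},\tfrac12\big)\text{ for some }i\Big\}
\]
has upper density at most $2g_j/(H-1)$.
\end{lemma}

\begin{proof}
For each $s\in E_{j,H}$ choose an index $i(s)$ with $\{2^sja_{i(s)}\}=1/2-e$, where $0<e\leq2^{-H}$. Then
\begin{equation}\label{eq:run}
\{2^{s+l}ja_{i(s)}\}=1-2^le\geq\tfrac12,\qquad1\leq l\leq H-1.
\end{equation}
Let $S$ be a large integer, and consider the times $s\in E_{j,H}$ with $S-H+1\leq s\leq S-1$. By \eqref{eq:run}, distinct such times have distinct indices $i(s)$. Again by \eqref{eq:run}, each of these indices contributes at least $1/2$ to
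\[
\sum_i\{2^Sja_i\}=G(2^Sj)=g_j.
\]
Hence any $H-1$ consecutive large integers include at most $2g_j$ elements of $E_{j,H}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rec}]
The numbers $1-\{Na_i+1/2\}$ are positive and tend to $1/2$. So there is an integer $b\geq1$ such that
\begin{equation}\label{eq:b}
2^{-b}\leq1-\{Na_i+\tfrac12\}\quad\text{for all }i.
\end{equation}
Let $J$ be the integer given by Lemma~\ref{lem:dirichlet} for this $b$. Then choose $H\geq2$ so large that
\[
\sum_{j=1}^J\frac{2g_j}{H-1}<\frac12.
\]
Only now do we choose the finite set
\[
F:=\{i:Na_i>2^{-H}\}.
\]
By Lemma~\ref{lem:ties}, the exceptional set of Lemma~\ref{lem:dirichlet} and the sets $E_{1,H},\dots,E_{J,H}$ have a union of upper density less than $1$. Hence there are arbitrarily large $s$ outside this union. For such $s$, let $j\leq J$ be as in Lemma~\ref{lem:dirichlet}, and put $Q:=2^sj$. If $s$ is large, then $Q$ is even and $\Delta(Q)=0$ by Lemma~\ref{lem:stable}.

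We claim that, for every $i$,
\begin{equation}\label{eq:nocarry}
\fl{(N+Q)a_i+\tfrac12}\leq\fl{Na_i+\tfrac12}+\fl{Qa_i+\tfrac12}.
\end{equation}
Suppose first that $i\in F$. Then $Qa_i=n_i+e_i$ with $n_i\in\mathbb Z$ and $|e_i|<2^{-b}\leq1/2$, so $n_i=\fl{Qa_i+1/2}$. By \eqref{eq:b} we have $\fl{Na_i+1/2+e_i}\leq\fl{Na_i+1/2}$, and \eqref{eq:nocarry} follows.

Suppose now that $i\notin F$, so that $0\leq Na_i\leq2^{-H}$. Since $s\notin E_{j,H}$, the interval $(Qa_i,Qa_i+2^{-H}]$ contains no element of $\mathbb Z+1/2$. Thus $\fl{(N+Q)a_i+1/2}=\fl{Qa_i+1/2}$, and \eqref{eq:nocarry} holds in this case as well.

Summing \eqref{eq:nocarry} over $i$, we conclude that $\Delta(N+Q)\geq\Delta(N)+\Delta(Q)=\Delta(N)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $a_i$ be the atoms of $D$, let $c=2/p\geq1/2$, and suppose that $A^p(D)\neq\{0\}$. By Proposition~\ref{prop:formula}, there exists $d_0\geq0$ with $\chi_c(d_0)\geq1$, and we need to show that $\chi_c(d)\geq1$ for infinitely many $d$. By Lemma~\ref{lem:diffuse}, we can assume that $\sum_ia_i=1$.

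\subsection{The case $p=4$}

Here $\chi_c(d)=\Delta(d+1)$. If the conclusion fails, then \eqref{eq:hyp} holds. We apply Proposition~\ref{prop:rec} with $N=d_0+1$, and obtain arbitrarily large $Q$ such that
\[
\Delta(N+Q)\geq\Delta(N)\geq1.
\]
This contradicts \eqref{eq:hyp}. \qed

\subsection{The case $p<4$}

Assume first that only finitely many atoms $a_1,\dots,a_n$ are non-zero. Put $t_0:=d_0+2c$. By right-continuity, there is $0<\varepsilon<1/n$ such that $m_c(t_0a_i+\varepsilon)=m_c(t_0a_i)$ for $1\leq i\leq n$. By Dirichlet's theorem, there are infinitely many positive integers $Q$ for which $|Qa_i-n_i|<\varepsilon$ for $1\leq i\leq n$, with suitable integers $n_i\geq0$. For such $Q$ we have $|Q-\sum_in_i|<1$, hence $\sum_in_i=Q$. Also,
\[
m_c\big((t_0+Q)a_i\big)\leq m_c(t_0a_i+\varepsilon+n_i)\leq m_c(t_0a_i)+n_i.
\]
Summing over $i$ gives $\chi_c(d_0+Q)\geq\chi_c(d_0)\geq1$.

Assume now that infinitely many atoms are non-zero, and put $\beta:=c-1/2>0$. We have $m_c(y)=0$ for $y<\beta$, and $m_c(y)=m_{1/2}(y-\beta)$ for $y\geq\beta$. Since
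\[
\int_0^xm_{1/2}(y)\,\mathrm dy=\frac{x^2-\|x\|^2}2\leq\frac{x^2}2,
\]
we obtain for all $x>0$ that
\[
\frac1x\int_0^x\big(y-m_c(y)\big)\,\mathrm dy\geq\frac{x^2-\max\{x-\beta,0\}^2}{2x}.
\]
The right-hand side is non-negative, and it is at least $\beta/2$ when $x\geq\beta$. We apply this with $x=Ta_i$ and sum over the non-zero atoms:
\[
\frac1T\int_0^T\big(t-R_c(t)\big)\,\mathrm dt\geq\frac\beta2\,\#\{i:Ta_i\geq\beta\}\longrightarrow\infty\quad\text{as }T\to\infty.
\]
Hence $\varlimsup_{t\to\infty}(t-R_c(t))=\infty$. For $t\geq2c$ and $d=\fl{t-2c}$, the monotonicity of $R_c$ gives
\[
\chi_c(d)\geq t-2c-R_c(t).
\]
So $\varlimsup_{d\to\infty}\chi_c(d)=\infty$, which finishes the proof. \qed

\section{Above the critical exponent}\label{sec:above}

\subsection{Proof of Theorem~\ref{thm:example}}

For $k\geq1$, set
\[
r_k:=2^k,\qquad S_k:=\frac{r_k(r_k+1)}2\leq4^k,\qquad w_k:=\gamma\,2^{-k^2},
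\]
where $\gamma>0$ is chosen so that $\sum_kw_k=1$. For $k\geq1$, $1\leq l\leq r_k$ and $i\geq1$, we define
\[
\beta_{k,l}:=\frac{l\,w_k}{S_k},\qquad a_{k,l,i}:=2^{-i}\beta_{k,l}.
\]
Then $\sum_{k,l,i}a_{k,l,i}=\sum_{k,l}\beta_{k,l}=1$, and every $a_{k,l,i}$ is less than $1/2$. Let $D$ be a domain with these atoms, as given by Lemma~\ref{lem:realize}. By Proposition~\ref{prop:formula}, $D$ has finite volume, so $A^p(D)\neq\{0\}$ for all $p$.

Fix $p>4$, and put $c:=2/p$ and $\kappa:=1/2-c\in(0,1/2)$. Since
\[
\chi_c(d)=1-2c+(d+2c)-R_c(d+2c),
\]
by Proposition~\ref{prop:formula} it suffices to show that
\begin{equation}\label{eq:goal}
t-R_c(t)\longrightarrow-\infty\quad\text{as }t\to\infty.
\end{equation}
For $x\geq0$, the difference $m_c(x)-\fl{x+1/2}$ equals $1$ if $\{x\}\in[c,1/2)$, and it vanishes otherwise. In addition, \eqref{eq:Hermite} gives $\sum_{i\geq1}\fl{2^{-i}y+1/2}=\fl y$ for $y\geq0$. Therefore
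\begin{equation}\label{eq:split}
t-R_c(t)=\sum_{j,l}\{t\beta_{j,l}\}-B(t),
\end{equation}
where $B(t)$ is the number of triples $(j,l,i)$ with $\{ta_{j,l,i}\}\in[c,1/2)$.

The numbers $t_k:=S_k/w_k$ increase to infinity. Suppose that $t_k\leq t<t_{k+1}$, with $k$ so large that $\kappa r_k\geq2$. We first bound the sum in \eqref{eq:split}. Using $\{x\}\leq1$ for $j\leq k+1$ and $\{x\}\leq x$ for $j\geq k+2$, we get
\begin{equation}\label{eq:loss}
\sum_{j,l}\{t\beta_{j,l}\}\leq\sum_{j\leq k+1}r_j+t_{k+1}\sum_{j\geq k+2}w_j\leq4r_k+2S_{k+1}\frac{w_{k+2}}{w_{k+1}}\leq4r_k+1.
\end{equation}

To bound $B(t)$ from below, we count only the triples with first index $k$. We have $ta_{k,l,i}=ly_i$, where $y_i:=2^{-i}t/t_k$. Since $y_1\geq1/2>\kappa$ and $y_{i+1}=y_i/2$, at least $\fl{\log_2(\kappa r_k)}$ of the numbers $y_i$ lie in $[1/r_k,\kappa]$. Let $y$ be one of them. The intervals
\[
[n+c,n+\tfrac12),\qquad n=0,1,\dots,\fl{r_ky}-1,
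\]
have length $\kappa$ and are contained in $(0,r_ky)$. So each of them contains at least $\fl{\kappa/y}$ points $ly$ with $1\leq l\leq r_k$. As $\fl x\geq x/2$ for $x\geq1$, the number of $l$ with $\{ly\}\in[c,1/2)$ is at least
\[
\fl{r_ky}\fl{\kappa/y}\geq\frac{\kappa r_k}4.
\]
Combining this with \eqref{eq:split} and \eqref{eq:loss}, we arrive at
\[
t-R_c(t)\leq4r_k+1-\frac{\kappa r_k}4\fl{\log_2(\kappa r_k)},\qquad t_k\leq t<t_{k+1}.
\]
The right-hand side tends to $-\infty$ as $k\to\infty$. This proves \eqref{eq:goal}. \qed

\subsection{Proof of Theorem~\ref{thm:uniform}}

Suppose that the statement fails for some $M$. By Theorem~\ref{thm:main}, there are exponents $p_k\in(4,8)$ with $p_k\to4$, and pseudoconvex balanced domains $D_k\subseteq\C^2$ of finite volume, such that
\begin{equation}\label{eq:small}
\dim A^{p_k}(D_k)<M.
\end{equation}
Put $c_k:=2/p_k\in(1/4,1/2)$. Let $a_1^k\geq a_2^k\geq\cdots$ be the atoms of $D_k$, and let $\chi^k$ be the function $\chi_{c_k}$ associated with them. We have $a_i^k\leq1/i$, and $a_i^k<1/2$ by Proposition~\ref{prop:formula}. After passing to a subsequence, we can assume that $a_i^k\to a_i$ for every $i$. Then $a_i\leq1/2$ and $\sum_ia_i\leq1$. Let $\chi$ be the function $\chi_{1/2}$ associated with the sequence $(a_i)$.

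Fix $d\geq0$. If $i>4(d+1)$, then $(d+2c_k)a_i^k<1/4<c_k$, so the $i$-th atom does not contribute to $\chi^k(d)$, for any $k$. For the remaining finitely many $i$, we note that $x<m+c$ is an open condition on $(x,c)$. Hence, for all large $k$ and all $i$,
\begin{equation}\label{eq:usc}
m_{c_k}\big((d+2c_k)a_i^k\big)\leq m_{1/2}\big((d+1)a_i\big).
\end{equation}
In particular, $\chi^k(d)\geq\chi(d)$ for all large $k$. By \eqref{eq:small} and Proposition~\ref{prop:formula}, there are fewer than $M$ values of $d$ with $\chi(d)\geq1$. Lemma~\ref{lem:diffuse} now shows that $\sum_ia_i=1$, and the sequence $(a_i)$ satisfies \eqref{eq:hyp}.

Let $r\in\{0,1,2\}$ be the number of indices $i$ with $a_i=1/2$, so that $\chi(0)=1-r$. By Proposition~\ref{prop:rec} with $N=1$, there are infinitely many even integers $d$ such that
\[
\chi(d)\geq1-r.
\]
Fix such a $d$. For each of the $r$ indices with $a_i=1/2$, the inequality \eqref{eq:usc} is strict. Indeed, its right-hand side equals $d/2+1$. Its left-hand side is at most $d/2$, because $a_i^k<1/2$ gives $(d+2c_k)a_i^k<d/2+c_k$. Therefore
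\[
\chi^k(d)\geq\chi(d)+r\geq1\quad\text{for all large }k.
\]
Applying this to $M$ different values of $d$, we obtain from Proposition~\ref{prop:formula} that $\dim A^{p_k}(D_k)\geq M$ for all large $k$. This contradicts \eqref{eq:small}. \qed

\end{document}
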